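\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Spec}{\mathrm{Spec}\,}
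\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\log}{{\mathrm{log}}}
\newcommand{\gp}{{\mathrm{gp}}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\ket}{{\mathrm{k\acute et}}}

\begin{document}

\title[Symplectic smoothings and the log homotopy sequence]{Symplectic smoothings and left exactness of the log homotopy sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the map of Kato--Nakayama spaces induced by a projective, vertical, log smooth morphism of complex fs log schemes is homotopy equivalent to a family of closed symplectic submanifolds of a projective space. The base is arbitrary, and the fibers need not be algebraically smoothable. We deduce that the homotopy sequence of topological fundamental groups is exact on the left. Without verticality, the kernel consists of inertia elements at the boundary. The same holds for Kummer \'etale fundamental groups of saturated morphisms when the fundamental group of the base is good in degree two.
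\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the fibrations that arise from log smooth families, and in particular the question of whether the fundamental group of a fiber injects into that of the total space.

For a fibration $E\to B$ with connected fiber $F$, the obstruction is the boundary map in the exact sequence
$$
\xymatrix{
\pi_2(B)\ar[r]^{\partial} & \pi_1(F)\ar[r] & \pi_1(E)\ar[r] & \pi_1(B)\ar[r] & 1.
}
$$
It is non-zero for the Hopf fibration, and also for the elliptic fibration of a Hopf surface, which is a proper holomorphic submersion. Smooth \emph{projective} families behave better. Their fibers carry symplectic forms, and the family is locally trivial symplectically as well as differentiably. Its restriction to a sphere is then given by a loop of Hamiltonian diffeomorphisms, and Floer theory shows that the orbits of such a loop are contractible, so that $\partial=0$ (see \cite{Sei, LMP, McD} and \cite[Section 9.1]{MS2}). The corresponding statement in real homology goes back to Blanchard \cite{Bla}.

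Log geometry extends the theory of smooth families to degenerate ones. A log scheme $X$ over $\bC$ has a Kato--Nakayama space $X_\log$ \cite{KN}. Generalizing work of Usui \cite{Usu}, Nakayama and Ogus \cite{NO} proved that a proper, exact, log smooth morphism $X\to S$ induces a topological fiber bundle $X_\log\to S_\log$. For Kummer \'etale fundamental groups, the right exact sequence of \cite[X.1.4]{SGA1} was extended to log regular bases by Hoshi \cite{Hos}, and to saturated morphisms over arbitrary fs bases by Talpo \cite{Tal}. The latter paper also proves left exactness when $S$ is a log point, a case in which $\pi_2(S_\log)=0$.

Our main result is a symplectic counterpart of the theorem of Nakayama and Ogus. It gives left exactness over every base.

\begin{theoremnn}[Theorems \ref{thm:smoothing} and \ref{thm:left}]
Let $f\colon X\to S$ be a projective, vertical, log smooth morphism of fs log schemes over $\bC$. Then there are a compact polyhedron $B$, a family $E\subseteq B\times \bP^d$ of closed symplectic submanifolds of a projective space, and a commutative square
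$$
\xymatrix{
E\ar[r]\ar[d] & X_\log\ar[d]\\
B\ar[r] & S_\log
}
$$
whose horizontal arrows are homotopy equivalences.

If moreover $f$ is exact, $S$ is connected and $f_\log$ has connected fiber $F$, then the sequence
$$
\xymatrix{
1\ar[r] & \pi_1(F)\ar[r] & \pi_1(X_\log)\ar[r] & \pi_1(S_\log)\ar[r] & 1
}
$$
is exact.
\end{theoremnn}

Verticality means that the family has no horizontal boundary; semistable degenerations are examples. If we drop it, then the kernel of $\pi_1(F)\to\pi_1(X_\log)$ is contained in the image of the horizontal inertia group of a single point (Theorem \ref{thm:left}). Left exactness fails without verticality, without projectivity, and in positive characteristic (Examples \ref{ex:vertical}--\ref{ex:charp}).

The first part of the theorem has consequences for the fibers themselves. If $f$ is saturated, then $F$ is homeomorphic to a closed symplectic manifold (Corollary \ref{cor:homeo}). Two smooth polarized varieties that occur in one projective vertical log smooth family over a connected base are symplectomorphic (Corollary \ref{cor:invariance}). This holds even if the two varieties lie over different irreducible components of the base, and are joined only through fibers with no algebraic smoothing. In this generality \cite{NO} gives a homeomorphism.

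The passage to Kummer \'etale fundamental groups involves profinite completion, which is not left exact. We show that the sequence of \cite{Tal} is short exact for projective vertical morphisms whenever $\pi_1(S_\log)$ is good in degree two (Theorem \ref{thm:ket}). This condition does not involve $\pi_2(S_\log)$ or the family. We do not know whether it can be removed, even for trivial log structures.

For trivial log structures our theorem reduces to the known facts recalled above. The difficulty in general is that a log smooth variety need not be a limit of smooth ones \cite{PP}, so there is no nearby fiber to which Floer theory could be applied. The closest earlier work is that of Tehrani, McLean and Zinger \cite{TMZ}. Extending the symplectic sum \cite{Gom}, they construct a symplectic smoothing of a $d$-semistable normal crossings variety. As they point out, singularities such as $xy=zw=0$ fall outside their framework. Parker's exploded manifolds \cite{Par} provide a related differential-geometric setting for log geometry. Here we treat all log smooth singularities, in families, and we identify the result with the Kato--Nakayama fibration.

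The idea of the proof is to embed $X$, after log modifications, into an ambient log smooth family that has a tautological smoothing. The local equations of $X$ need not glue holomorphically on the nearby fibers of the ambient family, but they glue to a $C^\infty$ section of a vector bundle. Log vector fields then serve two purposes. Their flows identify the zero locus of the section with a log smooth family, locally and topologically, so that \cite{NO} applies. They are also bounded near the singular points, which forces the zero locus to be approximately holomorphic. As in Donaldson's work \cite{Don}, it is therefore symplectic.

\subsection*{Conventions}

Schemes are separated and of finite type over $\bC$. Log schemes are fs, and their fibered products are taken in the fs category. A morphism is \emph{projective} if it is proper and has a relatively ample line bundle. Connected spaces are non-empty. We write $\bS^n$ for the $n$-sphere, $\cA$ for the log stack $[\bA^1/\bG_m]$, and $\omega$ for the Fubini--Study form on $\bP^d$, normalized to represent $c_1(\cO(1))$.

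\section{Preliminaries}

\subsection{Kato--Nakayama spaces}\label{sec:KN}

Our reference for log geometry is \cite{Ogu}. A point of $X_\log$ is a pair $(x,h)$, where $x\in X_\an$ and $h\colon M_{X,x}^\gp\to \bS^1$ is a homomorphism sending each unit $u$ to $u(x)/|u(x)|$. The projection $X_\log\to X_\an$ is proper and its fibers are tori. If $Y\to X$ is strict, then $Y_\log=Y_\an\times_{X_\an}X_\log$.

The space $X_\log$ is locally semialgebraic, and hence a Euclidean neighborhood retract. In particular, strict closed immersions induce cofibrations.

A global section $\mu$ of $\oM_X^\gp$ defines a line bundle $\cO(\mu)$, whose local frames are the lifts of $\mu$ to $M_X^\gp$. Its pullback to $X_\log$ is topologically trivial, because the lifts on which $h$ takes the value $1$ single out a ray in each fiber.

\begin{definition}
A morphism $f\colon X\to S$ is \emph{vertical} if for every geometric point $x$ of $X$ the image of $\oM_{S,f(x)}\to \oM_{X,x}$ lies in no proper face.
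\end{definition}

Verticality is stable under composition and base change. A continuous map is a \emph{topological submersion} if, locally on the source, it is the projection from a product onto an open subset of the target. We will use the following two results.

\begin{theorem}[{\cite[Theorem 0.3 and Sections 3 and 5]{NO}}]\label{thm:NO}
Let $f$ be an exact log smooth morphism. Then $f_\log$ is a topological submersion whose fibers are topological manifolds with boundary, and the boundary is empty if $f$ is vertical. If $f$ is also proper, then $f_\log$ is a fiber bundle.
\end{theorem}

\begin{theorem}[{\cite[Section 6]{Sie1}}]\label{thm:Sie}
A proper topological submersion of locally compact Hausdorff spaces whose fibers are topological manifolds is a fiber bundle.
\end{theorem}

\subsection{Log modifications}

By a \emph{log modification} we mean a morphism $X'\to X$ with the following two properties. \'Etale locally on $X$, it is pulled back along a chart from the toric morphism $W\to \Spec \bC[Q]$ given by a subdivision of the dual cone of $Q$. Moreover, it has a relatively ample line bundle of the form $\cO(\mu)$.

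Log modifications are projective, log \'etale and vertical, and they are stable under base change. They are isomorphisms over the locus where the log structure is trivial.

If $W$ is a toric variety of dimension $n$, then $W_\log=W_{\geq 0}\times(\bS^1)^n$. The non-negative part $W_{\geq0}$ is a topological manifold with boundary, whose interior is $\bR_{>0}^n$. The next lemma is well known (compare \cite[Section 5]{KaN}).

\begin{lemma}\label{lemma:modification}
If $X'\to X$ is a log modification, then $X'_\log\to X_\log$ has contractible fibers and is a homotopy equivalence.
\end{lemma}

\begin{proof}
Each fiber is homeomorphic to the fiber $C$ of a map $W_{\geq 0}\to \Hom(Q,\bR_{\geq 0})$ over some point $a$. Let $q_1,\dots,q_l$ generate $Q$, and let $V_\delta\subseteq W_{\geq0}$ be the preimage of the set
$$
\{a' : |a'(q_i)-a(q_i)|<\delta \text{ for all } i\}.
$$
It is a manifold with boundary whose interior is non-empty and convex in logarithmic coordinates, so it is contractible. The compact set $C$ is a retract of one of its neighborhoods, and by properness this neighborhood contains some $V_\delta$. Hence $C$ is contractible.

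A proper map of Euclidean neighborhood retracts with such fibers is a homotopy equivalence by \cite{Lac}.
\end{proof}

We will also use that every log scheme has a log modification admitting a strict morphism to $\cA^r$ for some $r$ \cite[Section 4]{ACMW}. It is obtained by resolving the Artin fan and subdividing barycentrically.

\subsection{Monomial morphisms}

A strict morphism $X\to\cA^r$ presents the log structure of $X$ by $r$ line bundles with sections, as in \cite{BV}.

\begin{definition}
A morphism $f\colon X\to S$ is \emph{monomial} if $S$ is affine, the log structures of $S$ and $X$ are presented by line bundles with sections $(N_j,t_j)_{1\leq j\leq m}$ and $(L_i,x_i)_{1\leq i\leq r}$, each $x_i$ vanishes somewhere, and $f$ is given by isomorphisms
$$
f^*(N_j,t_j)\cong (L^{a_j},x^{a_j}):=\bigotimes_i (L_i,x_i)^{\otimes a_{ij}}
$$
for some natural numbers $a_{ij}$.
\end{definition}

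A monomial morphism is vertical if and only if for every $i$ there is a $j$ with $a_{ij}>0$.

To reduce to affine bases we need a variant of Jouanolou's trick. Call a morphism of schemes $S'\to S$ a \emph{universal equivalence} if, for every log scheme $Y$ whose underlying scheme maps to $S$, the projection $Y_\log\times_{S_\an}S'_\an\to Y_\log$ is a homotopy equivalence. Such morphisms are surjective, and they are stable under composition and base change.

\begin{lemma}\label{lemma:affine}
Every scheme $S$ admits a universal equivalence $\widetilde S\to S$ with $\widetilde S$ affine.
\end{lemma}

\begin{proof}
We use noetherian induction. Chow's lemma gives a proper morphism $S_1\to S$, with $S_1$ quasi-projective, that is an isomorphism outside a nowhere dense closed subscheme $Z\subset S$. By Jouanolou's trick there is an affine space bundle $J\to S_1$ with $J$ affine. By induction there is a universal equivalence $\widetilde Z\to Z$ with $\widetilde Z$ affine.

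The scheme $D=J\times_S\widetilde Z$ is affine. A closed embedding of it in $\bA^n$ gives closed embeddings in $J\times\bA^n$ and in $\widetilde Z\times \bA^n$. Let $\widetilde S$ be the affine $S$-scheme obtained by gluing these two schemes along $D$.

We have a map of diagrams whose vertical arrows are universal equivalences:
$$
\xymatrix{
J\times\bA^n\ar[d] & D\ar[l]\ar[r]\ar[d] & \widetilde Z\times\bA^n\ar[d]\\
S_1 & S_1\times_S Z\ar[l]\ar[r] & Z.
}
$$
After pulling back to $Y_\log$, the pushouts of the rows are $Y_\log\times_{S_\an}\widetilde S_\an$ and $Y_\log$. They are homotopy pushouts, since the arrows pointing left become cofibrations. The claim follows.
\end{proof}

\begin{proposition}\label{prop:monomial}
Let $f\colon X\to S$ be projective and log smooth. There are a morphism $S_1\to S$ and a log modification $X_1\to X\times_S S_1$ such that $X_1\to S_1$ is monomial, and such that $(X_1)_\log\to X_\log$ and $(S_1)_\log\to S_\log$ are surjective homotopy equivalences. The morphism $S_1\to S$ is a strict morphism followed by a log modification.
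\end{proposition}

\begin{proof}
Take a log modification of $S$ with a strict morphism to $\cA^m$, and apply Lemma \ref{lemma:affine} to it. Let $S_1$ be the resulting affine scheme, with the pullback log structure. Let $X_1$ be a log modification of $X\times_S S_1$ with a strict morphism to $\cA^r$. The assertions on Kato--Nakayama spaces follow from Lemmas \ref{lemma:modification} and \ref{lemma:affine}.

Let $e_i\in\Gamma(X_1,\oM_{X_1})$ correspond to $(L_i,x_i)$. It is a sum of sections supported on the connected components of the zero locus of $x_i$. Replacing $e_i$ by these summands, we may assume that all the zero loci are connected. At each point, $\oM_{X_1}$ is freely generated by the $e_i$ for which $x_i$ vanishes. The coefficient of $e_i$ in a global section is locally constant on the zero locus of $x_i$, and hence constant. So the section corresponding to $(N_j,t_j)$ pulls back to $\sum_i a_{ij}e_i$ for suitable $a_{ij}\in\bN$.
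\end{proof}

The morphism $X_1\to S_1$ is again projective and log smooth, and it is vertical if $f$ is. If $L$ is $f$-ample, then $X_1$ has an ample line bundle of the form $L^{\otimes k}|_{X_1}\otimes \cO(\mu)$ with $k>0$.

\subsection{Symplectic families}

\begin{definition}
A \emph{symplectic family} over a compact Hausdorff space $B$ is a closed subspace $E\subseteq B\times\bP^d$ whose fibers $E_b$ are closed $C^\infty$ submanifolds of $\bP^d$ on which $\omega$ is non-degenerate, and which depend continuously on $b$ in the $C^\infty$ topology.
\end{definition}

The last condition means that, for $b$ near $b_0$, the fiber $E_b$ is the graph of a section of the normal bundle of $E_{b_0}$, all of whose derivatives are continuous in $b$. In particular $E\to B$ is a fiber bundle.

The input from symplectic topology is the following.

\begin{theorem}\label{thm:floer}
The orbits of a loop of Hamiltonian diffeomorphisms of a closed symplectic manifold are contractible.
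\end{theorem}

This follows from the existence of a contractible $1$-periodic orbit for every periodic Hamiltonian \cite{FO, LT}; see \cite[Section 9.1]{MS2}. It also follows from the existence of holomorphic sections of Hamiltonian fibrations \cite{Sei, LMP, McD}.

\begin{lemma}\label{lemma:symplectic}
Let $E\to B$ be a symplectic family.
\begin{enumerate}
\item Fibers over the same path component of $B$ are symplectomorphic.
\item The pullback of $E$ along any map $\bS^2\to B$ is isomorphic to the bundle obtained by clutching with a loop of Hamiltonian diffeomorphisms.
\item The map $\pi_2(E)\to \pi_2(B)$ is surjective, for every base point of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symplectic submanifolds form an open subset of the Fr\'echet manifold of closed submanifolds of $\bP^d$. So a symplectic family over $[0,1]$ or $\bS^2$ is homotopic to a smooth one, with fixed endpoints in the first case. On the total space of a smooth family, the pullback of $\omega$ is closed and is non-degenerate on the fibers. It defines a connection whose parallel transport is symplectic, and whose holonomy around contractible loops is Hamiltonian \cite[Chapter 6]{MS1}. This gives (1) and (2).

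The boundary map sends the class of the sphere to the class of an orbit of the clutching loop, so (3) follows from Theorem \ref{thm:floer}.
\end{proof}

\section{Symplectic smoothings}

This section contains the proof of the following result. Note that $f$ is not assumed to be exact.

\begin{theorem}\label{thm:smoothing}
Let $f\colon X\to S$ be a projective, vertical, log smooth morphism, and let $L$ be an $f$-ample line bundle. Then there are a compact polyhedron $B$, a symplectic family $E\subseteq B\times\bP^d$, and homotopy equivalences $E\to X_\log$ and $B\to S_\log$ commuting with the projections. The class of $\omega$ on $E$ is a positive multiple of the pullback of $c_1(L)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:monomial} we may assume that $f$ is monomial. This does not affect the last assertion, because the line bundles $\cO(\mu)$ are trivial on Kato--Nakayama spaces.

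\subsection*{The ambient family}
Replace $L$ by a power so that it is very ample and all the $L\otimes L_i$ are globally generated. These line bundles define a closed immersion of schemes
$$
X\to \Pi\times S,\qquad \Pi=\bP^{n_0}\times\dots\times\bP^{n_r}.
$$
The line bundle $\cL_i=\mathrm{pr}_i^*\cO(1)\otimes \mathrm{pr}_0^*\cO(-1)$ on $\Pi$ restricts to $L_i$. Put $\cL^{a_j}=\bigotimes_i\cL_i^{\otimes a_{ij}}$.

Let $T$ be the total space of $\bigoplus_j N_j$ over the underlying scheme of $S$. We give it the log structure presented by the tautological sections $(N_j,v_j)$. Let $P$ be the scheme over $\Pi\times S$ that parametrizes isomorphisms $u_j\colon N_j\to\cL^{a_j}$ for $1\leq j\leq m$, together with sections $w_i$ of $\cL_i$ for $1\leq i\leq r$. We give it the log structure presented by the $(\cL_i,w_i)$.

The formulas $v_j=u_j^{-1}(w^{a_j})$ and the isomorphisms $u_j$ define a vertical morphism of log schemes $p\colon P\to T$. The data defining $f$ give a commutative square
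$$
\xymatrix{
X\ar[r]\ar[d]_f & P\ar[d]^p\\
S\ar[r] & T,
}
$$
with $w_i=x_i$ on $X$ and $v_j=t_j$ on $S$. Its horizontal arrows are strict closed immersions. Write $P_S=P\times_T S$. This is the closed subscheme of $P$ cut out by the $v_j-t_j$.

Trivialize the $N_j$ on an open subset $S^0\subseteq S$, and the $\cL_i$ on a standard affine chart $\bA^n\subseteq\Pi$. The corresponding open subset of $P$ is $S^0\times\bA^n\times\bG_m^m\times\bA^r$, with coordinates $(s,z,u,w)$. There $p$ is a base change of the toric morphism $v_j=u_j^{-1}w^{a_j}$, multiplied by $\bA^n$. So $p$ is log smooth, and the sheaf $\Omega^1_{P/T}$ of log differentials has the basis $dz_k$, $d\log\, w_i$.

The dual vector fields generate a holomorphic action of $\bC^{n}\times\bC^{r}$ on this open subset, by automorphisms of log spaces over $T$:
\begin{equation}\label{eq:action}
(\zeta,\eta)\cdot(s,z,u,w)=\bigl(s,\ z+\zeta,\ (e^{\sum_i a_{ij}\eta_i}u_j)_j,\ (e^{\eta_i}w_i)_i\bigr).
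\end{equation}

Let $x\in X_\an$. Both $X$ and $P_S$ are log smooth over $S$, so the Jacobian criterion \cite[Section IV.3.2]{Ogu} applies. It gives functions $g=(g_1,\dots,g_c)$ on a neighborhood of $x$ in $P$ that generate the ideal of $X$ in $P_S$, and whose differentials are part of a basis of $\Omega^1_{P/T}$. By the same criterion, the strict subscheme
$$
Y=\{g=0\}
$$
of this neighborhood is log smooth over $T$. Moreover, there is a complex subspace $\fh\subseteq\bC^{n+r}$ such that the derivative at $0$ of $\xi\mapsto g(\xi\cdot x)$ is an isomorphism $\fh\to\bC^c$. We fix such local data $g$, $Y$, $\fh$ for every $x$.

\subsection*{Making the family exact}
Let $a\colon \bR^r\to\bR^m$ be the linear map $\eta\mapsto(\sum_i a_{ij}\eta_i)_j$. Choose finitely many rational hyperplanes such that the image $a(\sigma)$ of every face $\sigma$ of $\bR^r_{\geq0}$ is an intersection of half-spaces bounded by them. They cut $\bR^m_{\geq 0}$ into a fan $\Sigma$. This subdivision is projective, as one sees by summing the absolute values of equations of the hyperplanes.

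Let $T'\to T$ be the corresponding log modification, and let $S'$, $P'$, $X'$, $Y'$ be the base changes of $S$, $P$, $X$, $Y$. The modification $P'\to P$ is given by the cones $\sigma\cap a^{-1}(\tau)$ with $\tau\in\Sigma$. The image of such a cone is $a(\sigma)\cap\tau$, which is a face of $\tau$. A homomorphism of sharp fs monoids is exact if the map of dual cones is surjective. Hence $p'\colon P'\to T'$ is exact, and so are $X'\to S'$ and $Y'\to T'$.

Let $W$ be the toric variety of $\Sigma$. Give the $N_j$ the hermitian metrics induced by embeddings as subbundles of trivial bundles, and let $\Theta\to S_\an$ be the product of their unit circle bundles. Then $T'_\an$ is the bundle with fiber $W$ associated with the principal $(\bS^1)^m$-bundle $\Theta$, and so
$$
T'_\log=\Theta\times W_{\geq0}.
$$
The closed subset $S'_\log$ is semialgebraic. It therefore deformation retracts onto a compact polyhedron $B$, which we may take to contain any given finite set of points.

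By Theorem \ref{thm:NO}, the map $X'_\log\to S'_\log$ is a fiber bundle. Together with Lemma \ref{lemma:modification}, this shows that
$$
X'_\log|_B\to X_\log\qquad\text{and}\qquad B\to S_\log
$$
are homotopy equivalences. We will prove that $X'_\log|_B$ is homeomorphic over $B$ to a symplectic family.

Let $T^\circ\subseteq T_\an$ be the locus where all the $v_j$ are non-zero. It is identified with the open subset $\Theta\times\bR_{>0}^m$ of $T'_\log$. Pushing along a collar of the boundary of $W_{\geq0}$, we obtain a continuous map
$$
\gamma\colon B\times[0,1]\to T'_\log
$$
with $\gamma(b,0)=b$, and with $\gamma(b,\epsilon)\in T^\circ$ for all $\epsilon>0$.

\subsection*{Gluing the local equations}
The scheme $P$ is affine over $\Pi$, so the pullback of $\cO(1,\dots,1)$ is ample on it. Let $\cH$ be a power of this pullback that defines an immersion $P\to\bP^d$, and that has global sections $G_1,\dots,G_q$ generating $\mathcal{I}_X\otimes\cH$, where $\mathcal I_X$ is the ideal of $X$ in $P$. We view $G=(G_1,\dots,G_q)$ as a section of $\cH^{\oplus q}$, which we equip with the Fubini--Study metric. A function on $P_\an$ will be called smooth if it extends locally to a $C^\infty$ function on $\bP^d$.

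\begin{lemma}\label{lemma:gluing}
There are an open neighborhood $U$ of $X_\an$ in $P_\an$ and a closed subset $Z\subseteq U$, with $Z\cap (P_S)_\an=X_\an$, such that near every $x\in X_\an$ we have
\begin{equation}\label{eq:local}
Z=\{g+e=0\},\qquad e=\sum_j(v_j-t_j)h_j,
\end{equation}
for some smooth functions $h_j$ with values in $\bC^c$.
\end{lemma}

\begin{proof}
Near $x$ the ideal $\mathcal I_X$ is generated by the $g_k$ and the $v_j-t_j$. So we can write
$$
G=Ag+\sum_j(v_j-t_j)A_j,
$$
with a holomorphic homomorphism $A\colon\cO^{\oplus c}\to\cH^{\oplus q}$ and holomorphic sections $A_j$ of $\cH^{\oplus q}$. The $g_k$ form a basis of the conormal bundle of $X$ in $P_S$, and the $G_l$ generate it. Therefore $A$ is injective at the points of $X_\an$. Its image at such a point is the image of the normal space under $dG$, and does not depend on the local choices.

The orthogonal projections $A(A^*A)^{-1}A^*$ are thus smooth, locally defined endomorphisms of $\cH^{\oplus q}$ that agree at the points of $X_\an$. Glue them with a partition of unity. The result is a hermitian endomorphism, defined near $X_\an$, whose eigenvalues on $X_\an$ are $0$ and $1$. On a neighborhood $U$ of $X_\an$ where $1/2$ is not an eigenvalue, let $\Lambda$ be the spectral projection for the eigenvalues greater than $1/2$. It is smooth, and its image is a smooth vector bundle. We set
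$$
Z=\{\Lambda G=0\}\subseteq U.
$$

The map $\Lambda A$ is an isomorphism onto the image of $\Lambda$ at $x$, and hence near $x$. So $\Lambda G=\Lambda A(g+e)$, where $h_j=(\Lambda A)^{-1}\Lambda A_j$. Finally, shrink $U$ so that it is covered by neighborhoods on which this description holds. Since $e$ vanishes on $P_S$, we get $Z\cap(P_S)_\an=X_\an$.
\end{proof}

\subsection*{Topological triviality}
For a subset $C\subseteq P_\an$, write $C^\sharp$ for its preimage in $P'_\log$. For example, $(X_\an)^\sharp=X'_\log$ and $(Y_\an)^\sharp=Y'_\log$.

\begin{lemma}\label{lemma:submersion}
Every $x\in X_\an$ has an open neighborhood $Z_x$ in $Z$ such that $Z_x^\sharp\to T'_\log$ is a topological submersion whose fibers are topological manifolds.
\end{lemma}

\begin{proof}
For $y\in P_\an$ near $x$, consider the two equations
$$
(g+e)(\xi\cdot y)=0\qquad\text{and}\qquad g(\xi\cdot y)=0
$$
in the unknown $\xi\in\fh$. The action \eqref{eq:action} preserves the fibers of $p$, so $e$ vanishes on the orbit of $x$. Hence for $y=x$ both equations have $\xi=0$ as a non-degenerate solution.

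We apply the implicit function theorem with the continuous parameter $y$. It gives a ball $\Delta\subseteq\fh$ centered at $0$ and an open neighborhood $O$ of $x$ in $P_\an$ such that, for $y\in O$, each equation has a unique solution in $\Delta$. Call these solutions $\alpha(y)$ and $\beta(y)$ respectively. They are continuous in $y$. Put
$$
Y_x=\{y\in Y_\an\cap O: \alpha(y)\cdot y\in O\},\qquad Z_x=\{y\in Z\cap O:\beta(y)\cdot y\in O\}.
$$
These are open neighborhoods of $x$ in $Y_\an$ and in $Z$. By uniqueness we have $\beta(\alpha(y)\cdot y)=-\alpha(y)$ on $Y_x$, and symmetrically on $Z_x$. So $y\mapsto\alpha(y)\cdot y$ and $y\mapsto\beta(y)\cdot y$ are inverse homeomorphisms between $Y_x$ and $Z_x$.

The action \eqref{eq:action} is an action on a log space over $T$. By base change it lifts to $P'$, and so it lifts to a continuous action on the corresponding open subset of $P'_\log$, over $T'_\log$. The same two formulas, with $\alpha$ and $\beta$ pulled back from $P_\an$, now define inverse homeomorphisms between $Y_x^\sharp$ and $Z_x^\sharp$ over $T'_\log$. But $Y_x^\sharp$ is open in $Y'_\log$, and $Y'\to T'$ is exact, vertical and log smooth. We conclude by Theorem \ref{thm:NO}.
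\end{proof}

Let $X_B\subseteq X_\an$ be the preimage of the image of $B$ in $S_\an$. It is compact, because $f$ is proper. For each $x\in X_B$ choose a compact neighborhood $K_x$ of $x$ in $U$ with the following properties:
\begin{itemize}
\item it lies in an open set on which \eqref{eq:action} and \eqref{eq:local} are valid;
\item we have $Z\cap K_x\subseteq Z_x$;
\item for every $y\in K_x$, the derivative at $0$ of $\xi\mapsto g(\xi\cdot y)$ is an isomorphism $\fh\to\bC^c$.
\end{itemize}
Let $K$ be the union of finitely many $K_x$ whose interiors cover $X_B$, and define
$$
\cX=\{(b,\epsilon,y)\in B\times[0,1]\times (Z\cap K)^\sharp : p'_\log(y)=\gamma(b,\epsilon)\}.
$$
This space is compact, since $P'_\log\to P_\an$ is proper. Denote by $\cX_\epsilon$ its part over $B\times\{\epsilon\}$. As $Z\cap(P_S)_\an=X_\an$, we have
$$
\cX_0=X'_\log|_B.
$$

In particular, the compact set of points of $\cX$ lying over the boundary of $K$ does not meet $\cX_0$. So there is an $\epsilon_0>0$ such that the part of $\cX$ over $B\times[0,\epsilon_0]$ lies over the interior of $K$. By Lemma \ref{lemma:submersion}, the projection of this part to $B\times[0,\epsilon_0]$ is a proper topological submersion with manifold fibers. By Theorem \ref{thm:Sie} it is a fiber bundle. Hence
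\begin{equation}\label{eq:homeo}
\cX_\epsilon\cong X'_\log|_B\quad\text{over } B,\qquad\text{for }0\leq\epsilon\leq\epsilon_0.
\end{equation}

\subsection*{The symplectic estimate}
It remains to show that $\cX_\epsilon$ is a symplectic family for small $\epsilon>0$. By verticality, all the $w_i$ are non-zero over $T^\circ$. So over $T^\circ$ the log structure of $P$ is trivial, $P'_\log$ coincides with $P_\an$, and the fibers $P_v$ of $p$ are complex submanifolds of $\bP^d$ with local coordinates $(z,w)$. In particular $\cX_\epsilon$ is a compact subspace of $B\times\bP^d$.

Let $y$ be a point of the fiber of $\cX_\epsilon$ over $b$, and put $v=\gamma(b,\epsilon)$. It lies in one of the chosen sets $K_x$. We regard $dg$ and $de$ as real linear maps from the tangent space $T_yP_v$ to $\bC^c$; the first one is complex linear. Tangent vectors are measured with the Fubini--Study metric.

The vector fields of the action of $\fh$ are tangent to $P_v$. By the choice of $K_x$, their values at $y$ define a right inverse $R\colon\bC^c\to T_yP_v$ of $dg$. These vector fields are continuous on all of $K_x$, including the singular points of the fibers of $p$. Hence $\|R\|$ is bounded independently of $y$, $b$ and $\epsilon$.

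The functions $v_j-t_j$ are constant on $P_v$, so
$$
de=\sum_j(v_j-t_j)\,dh_j.
$$
The $dh_j$ are bounded on $K_x$. The $v_j-t_j$ vanish on $\cX_0$, so by compactness they tend to $0$ with $\epsilon$, uniformly in $y$ and $b$. After decreasing $\epsilon_0$, we therefore have
$$
\|R\|\,\|de\|\leq 1/4
$$
at every point of $\cX_\epsilon$, for $0<\epsilon\leq\epsilon_0$.

It follows that $(dg+de)R=1+de\,R$ is invertible, with inverse of norm at most $4/3$. So $dg+de$ is surjective. By the implicit function theorem and the compactness of $\cX_\epsilon$, its fibers are closed $C^\infty$ submanifolds of $\bP^d$ that vary continuously in the $C^\infty$ topology. The tangent space of the fiber at $y$ is $\ker(dg+de)$.

Let $\nu$ be a non-zero vector in this kernel, and let $J$ be the complex structure of $T_yP_v$. Then
$$
(dg+de)(J\nu)=de(J\nu)-\sqrt{-1}\,de(\nu),
$$
which has norm at most $2\|de\|\,|\nu|$. The vector
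$$
\nu'=J\nu-R(1+de\,R)^{-1}(dg+de)(J\nu)
$$
lies in $\ker(dg+de)$ and satisfies $|\nu'-J\nu|\leq\frac23|\nu|$. Therefore
$$
\omega(\nu,\nu')\geq|\nu|^2-\tfrac23|\nu|^2>0.
$$
So $E=\cX_{\epsilon_0}$ is a symplectic family, and \eqref{eq:homeo} gives the required homotopy equivalence.

Finally, the class of $\omega$ on $E$ is $c_1(\cH)$. This class is defined on all of $\cX$, so under \eqref{eq:homeo} it corresponds to $c_1(\cH)$ on $\cX_0$. The restriction of $\cH$ to $X$ is a positive power of $L^{\otimes(r+1)}\otimes\bigotimes_iL_i$, and the $L_i$ are trivial on $X_\log$. This proves the last assertion.
\end{proof}

We record two consequences of the construction.

\begin{corollary}\label{cor:invariance}
In the situation of Theorem \ref{thm:smoothing}, assume that $S$ is connected. Let $s_0,s_1\in S(\bC)$ be points where the log structure is trivial. Then the smooth projective varieties $X_{s_0}$ and $X_{s_1}$, equipped with K\"ahler forms representing $c_1(L)$, are symplectomorphic.
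\end{corollary}

\begin{proof}
Choose $B$ to contain points $b_0$ and $b_1$ over $s_0$ and $s_1$. The log modifications made above do not change the fibers over these points, and $\gamma(b_i,\epsilon)$ lies in $T^\circ$ also for $\epsilon=0$. The last step of the proof then shows that the part of $\cX$ over $\{b_i\}\times[0,\epsilon_0]$ is a symplectic family. It joins $E_{b_i}$ to $X_{s_i}$, embedded in $\bP^d$ by a power of $L$ that does not depend on $i$.

Since $B$ is connected, Lemma \ref{lemma:symplectic}(1) shows that $(X_{s_0},\omega)$ and $(X_{s_1},\omega)$ are symplectomorphic. Cohomologous K\"ahler forms are isotopic by Moser's theorem, so the claim follows after rescaling.
\end{proof}

\begin{corollary}\label{cor:homeo}
If $f$ is projective, vertical, log smooth and saturated, then every fiber $F$ of $f_\log$ is homeomorphic to a closed symplectic manifold.
\end{corollary}

\begin{proof}
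Let $X'\to S'$ be the exact morphism obtained from $f$ in the proof of Theorem \ref{thm:smoothing}, and choose $B$ to contain a point $b$ over the given point of $S_\log$. The morphism $X'\to X\times_SS'$ is a log modification. Since $f$ is saturated, we have $(X\times_SS')_\log=X_\log\times_{S_\log}S'_\log$. By Lemma \ref{lemma:modification}, the map $E_b\to F$ therefore has contractible fibers. A cell-like map between closed topological manifolds of the same even dimension is a limit of homeomorphisms; see \cite{Sie2}, and \cite{Qui} in dimension four.
\end{proof}

\section{The short exact sequence}

We now turn to homotopy groups, beginning with the vertical case.

\begin{proposition}\label{prop:pi2}
Let $f\colon X\to S$ be projective, vertical and log smooth, with $S$ connected and $X$ non-empty. Then $f_\log$ is surjective, and $\pi_2(X_\log)\to\pi_2(S_\log)$ is surjective for every base point of $X_\log$.
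\end{proposition}

\begin{proof}
In the proof of Theorem \ref{thm:smoothing}, the space $X'_\log$ is a non-empty fiber bundle over the connected space $S'_\log$, which surjects onto $S_\log$. This gives the first claim. The second follows from Theorem \ref{thm:smoothing} and Lemma \ref{lemma:symplectic}(3).
\end{proof}

To treat general morphisms we need a name for the loops around the horizontal boundary. Let $y\in X_\log$ lie over $x\in X_\an$. The fiber of $X_\log\to X_\an$ through $y$ is a torus with fundamental group $\Hom(\oM_{X,x}^\gp,\bZ)$.

\begin{definition}
The \emph{horizontal inertia group} $I_y\subseteq\Hom(\oM_{X,x}^\gp,\bZ)$ consists of the homomorphisms that vanish on the smallest face of $\oM_{X,x}$ containing the image of $\oM_{S,f(x)}$.
\end{definition}

The corresponding subtorus lies in the fiber $F$ of $f_\log$ through $y$, so there is a natural map $I_y\to\pi_1(F,y)$. The morphism $f$ is vertical exactly when all the $I_y$ are zero. If $X$ is a smooth family with the log structure of a relative normal crossings divisor, then $I_y$ is generated by the meridians of the branches through $x$.

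\begin{theorem}\label{thm:left}
Let $f\colon X\to S$ be a projective, exact, log smooth morphism with $S$ connected. Let $F$ be a fiber of $f_\log$, and assume that it is connected. Then there is a point $y\in F$ such that the kernel of $\pi_1(F,y)\to\pi_1(X_\log,y)$ is contained in the image of $I_y$.

In particular, if $f$ is vertical, then the sequence
$$
\xymatrix{
1\ar[r] & \pi_1(F)\ar[r] & \pi_1(X_\log)\ar[r] & \pi_1(S_\log)\ar[r] & 1
}
$$
is exact.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:NO} the map $f_\log$ is a fiber bundle, so the kernel is the image of $\partial\colon\pi_2(S_\log)\to\pi_1(F)$. We will apply Proposition \ref{prop:pi2} to a minimal stratum of the horizontal boundary.

Let $X_1\to S_1$ be the monomial morphism of Proposition \ref{prop:monomial}. Let $H\subseteq\{1,\dots,r\}$ be the set of indices $i$ with $a_{ij}=0$ for all $j$. Choose a subset $H_0\subseteq H$ that is maximal among those for which the closed subscheme
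$$
D=\{x_i=0\text{ for } i\in H_0\}\subseteq X_1
$$
is non-empty. Then the $x_i$ with $i\in H\setminus H_0$ vanish nowhere on $D$. Give $D$ the log structure presented by the $(L_i,x_i)$ with $i\notin H$. It is projective and vertical over $S_1$.

We claim that $D$ is log smooth over $S_1$. Monomial morphisms between powers of $\cA$ are log \'etale \cite{Ols}. So log smoothness of $X_1\to S_1$ means that the strict morphism
$$
X_1\to S_1\times_{\cA^m}\cA^r=\bigl(S_1\times_{\cA^m}\cA^{r-|H|}\bigr)\times\cA^{H}
$$
is smooth. The scheme $D$ is the preimage of a locally closed stratum $B\bG_m^{H_0}$ of $\cA^H$, and this stratum is smooth over $\bC$. Hence $D$ is smooth over $S_1\times_{\cA^m}\cA^{r-|H|}$, which proves the claim.

Let $\widetilde D$ be the preimage of $D$ in $(X_1)_\log$. It is a principal $(\bS^1)^{H_0}$-bundle over $D_\log$, and we have a map of fiber bundles
$$
\xymatrix{
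\widetilde D\ar[r]\ar[d] & X_\log\ar[d]\\
D_\log\ar[r] & S_\log.
}
$$
By Propositions \ref{prop:pi2} and \ref{prop:monomial}, the bottom arrow is surjective, and is surjective on $\pi_2$. Choose a point of $\widetilde D$ whose image $y$ lies in $F$. By naturality of the boundary map, the image of $\partial$ is contained in the image of $\pi_1((\bS^1)^{H_0})\to\pi_1(F,y)$.

Let $x'\in (X_1)_\an$ and $x\in X_\an$ be the images of the chosen point. For $i\in H_0$, the $i$-th circle maps to the loop given by the composite
$$
\oM_{X,x}\to\oM_{X_1,x'}\to\bN,
$$
where the second arrow is the $i$-th coordinate. This composite vanishes on the image of $\oM_{S,f(x)}$, because $i\in H$. Since it takes values in $\bN$, it vanishes on the face generated by that image. So it belongs to $I_y$.
\end{proof}

\begin{remark}
Other results on Hamiltonian fibrations over the sphere carry over in the same way. Let $f$ be projective, vertical, exact and log smooth, and let $M$ be the pullback of $X_\log$ along a map $\bS^2\to S_\log$. By Theorem \ref{thm:smoothing} and Lemma \ref{lemma:symplectic}(2), it is fiber homotopy equivalent to a Hamiltonian fibration. The theorem of Abouzaid, McLean and Smith \cite[Theorem 1.1]{AMS} then gives an additive isomorphism
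$$
H^*(M,\bZ)\cong H^*(F,\bZ)\otimes H^*(\bS^2,\bZ).
$$
\end{remark}

Next we pass to Kummer \'etale fundamental groups. Say that a group $\Gamma$ is \emph{good in degree two} if the following holds: for every subgroup $\Gamma'\subseteq\Gamma$ of finite index and every finite abelian group $A$ with trivial action, each class in $H^2(\Gamma',A)$ vanishes on a subgroup of finite index. Groups that are good in the sense of Serre \cite[I.2.6]{Ser} have this property.

\begin{theorem}\label{thm:ket}
Let $f\colon X\to S$ be a projective, log smooth, saturated morphism with connected fibers, where $S$ is connected and $\pi_1(S_\log)$ is good in degree two. Let $s$ be a strict log geometric point over a complex point of $S$, and let $X_s$ be the log geometric fiber, as in \cite{Tal}. Then the kernel of $\pi_1^\ket(X_s)\to\pi_1^\ket(X)$ lies in the closure of the image of a horizontal inertia group.

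In particular, if $f$ is vertical, then the sequence
$$
\xymatrix{
1\ar[r] & \pi_1^\ket(X_s)\ar[r] & \pi_1^\ket(X)\ar[r] & \pi_1^\ket(S)\ar[r] & 1
}
$$
is exact.
\end{theorem}

\begin{proof}
Let $F$ be the fiber of $f_\log$ over a point above the image of $s$. Since $f$ is saturated, $F$ maps properly onto the corresponding fiber of $X_\an\to S_\an$, with tori as fibers. So $F$ is connected. The three groups in the statement are the profinite completions of $\pi_1(F)$, $\pi_1(X_\log)$ and $\pi_1(S_\log)$, compatibly with the maps; see \cite{CSST}, and \cite[Theorem 4.4 and Remark 4.5]{Tal} for the fiber. Exactness in the middle and on the right is \cite[Theorem 4.1]{Tal}.

Put $G=\pi_1(X_\log)$, and let $N\subseteq G$ be the image of $\pi_1(F)$. The kernel of $\widehat{\pi}_1(F)\to\widehat N$ is the closure of the image of the kernel of $\pi_1(F)\to N$. By Theorem \ref{thm:left}, it therefore suffices to prove that $\widehat N\to\widehat G$ is injective. This is a standard argument (compare \cite{And}).

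We must show that every subgroup $N_0\subseteq N$ of finite index contains the intersection of $N$ with a subgroup of finite index of $G$. The group $N$ is finitely generated, so we may assume that $N_0$ is characteristic. Dividing by it, we may assume that $N$ is finite and $N_0=1$. The centralizer of $N$ then has finite index in $G$. It is a central extension of a subgroup of finite index of $\pi_1(S_\log)$ by the center of $N$. By hypothesis this extension splits over a subgroup of finite index. The image of the splitting has finite index in $G$ and meets $N$ trivially.
\end{proof}

\begin{remark}
The hypothesis on $S$ holds if $\oM_S$ is locally constant and $\pi_1(S_\an)$ is finite, free, polycyclic or a surface group. Indeed, $\pi_1(S_\log)$ is then an extension of a good group by a finitely generated abelian group, and so it is good \cite[I.2.6]{Ser}. This includes log points, and also bases such as $\bP^n$ with $\oM_S$ constant, for which $\pi_2(S_\log)$ can be non-zero.
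\end{remark}

We end with three examples, which show that the main hypotheses are needed for left exactness.

\begin{example}[Verticality]\label{ex:vertical}
Let $S=\bP^1$ with the trivial log structure, and let $X=\bP(\cO\oplus\cO(1))$ with the log structure given by its two coordinate sections. Then $X_\log\cong \bS^3\times[0,1]$ and $F$ is an annulus. The kernel is all of $\pi_1(F)=\bZ$, and it equals the horizontal inertia group of any point of $\partial F$.
\end{example}

\begin{example}[Projectivity]
Let $C$ be a cycle of two projective lines, with its semistable log structure over the standard log point $S_0$. The group $\bG_m$ acts on $C$ over $S_0$, with weights $1$ and $-1$ on the two branches at each node. Twisting $C$ by the torsor $\bA^2\setminus\{0\}\to\bP^1$, we obtain a proper, vertical, saturated, log smooth morphism $X\to\bP^1\times S_0$. It is even projective Zariski locally on the base.

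The fiber $F$ is a two-dimensional torus, and $\partial$ sends a generator of $\pi_2(\bP^1)$ to an orbit of $\bS^1\subseteq\bG_m$. This orbit is the vanishing cycle, which is non-trivial in $\pi_1(F)$ and in its profinite completion. So the conclusions of Theorems \ref{thm:smoothing}, \ref{thm:left} and \ref{thm:ket} all fail.
\end{example}

\begin{example}[Characteristic zero]\label{ex:charp}
Let $X\to S$ be a family of elliptic curves over a connected curve over $\overline{\mathbb F}_p$, with trivial log structures, having both ordinary and supersingular fibers. By \cite[X.1.4]{SGA1}, the kernel of the map from the \'etale fundamental group of $X$ to that of $S$ is a quotient of the fundamental group of a supersingular fiber. It therefore has order prime to $p$. So the factor $\bZ_p$ of the fundamental group of an ordinary fiber maps trivially to the fundamental group of $X$.
\end{example}

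\end{document}
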